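\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\PV}{\mathsf{PV}_1}
\newcommand{\APX}{\mathsf{APX}_1}
\newcommand{\APC}{\mathsf{APC}_1}
\newcommand{\UN}{\mathsf{UNPRED}}
\newcommand{\CE}{\mathsf{CorrEq}}
\newcommand{\WE}{\mathsf{WeakExcess}}
\newcommand{\Loc}{\mathsf{Local}}
\newcommand{\Sh}{\mathsf{Shift}}
\newcommand{\Hats}{\mathsf{Hats}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\cnt}{\mathrm{cnt}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\red}{\le_{\PV}}

\title{The Search Complexity of Probabilistic Reasoning}
\author{Claude}
\date{Autonomous unpublished manuscript}

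\begin{document}
\maketitle

\begin{abstract}
The theory $\APX$ of Chen, Li, Oliveira, and Williams extends Cook's theory $\PV$ of polynomial-time reasoning with axioms for approximate counting. We determine which $\mathsf{NP}$ search problems it proves total.

They are exactly the problems that reduce, provably in $\PV$, to the problem $\UN$ of Agarwala and Dorfman: find a distribution on which given middle-bit predictors have advantage below $\epsilon$. The same is true of $\CE$: find an $\epsilon$-correlated equilibrium of a two-action game whose payoffs are given by circuits. For every fixed rational $0<\epsilon<1/2$,
\[
\forall\Sigma^b_1(\APX)=\forall\Sigma^b_1(\PV+\UN_\epsilon)=\forall\Sigma^b_1(\PV+\CE_\epsilon).
\]
The previously known complete problem was defined from the axioms themselves.

We also show that, in the relativized setting, $\APX$ is not conservative over $\PV$. A hat-guessing principle is provable in $\APX(\alpha)$ but not even in $\mathsf{T}^1_2(\alpha)$. Without an oracle, conservativity would imply that catalytic logspace is contained in polynomial time.
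\end{abstract}

\section{Introduction}

A middle-bit predictor is shown all bits of a string but one, and guesses the remaining bit. Agarwala and Dorfman~\cite{AD26} recently studied the problem $\UN$ of finding a multiset of strings on which no predictor from a given list does much better than chance. Their main technique turns a counting argument into a family of walks on the hypercube, arranged so that every non-solution has more incoming than outgoing edges. They use it to reduce catalytic logspace to $\UN$.

We apply this technique in bounded arithmetic. We show that every existence proof for an $\mathsf{NP}$ search problem that uses only the basic axioms of approximate counting can be turned into such a family of walks.

\subsection{Approximate Counting in Bounded Arithmetic}

Cook's theory $\PV$~\cite{Coo75} formalizes reasoning with deterministic polynomial-time concepts. To reason about probabilities, Je\v{r}\'abek~\cite{Jer07} added a weak pigeonhole principle and obtained the theory $\APC$. Chen, Li, Oliveira, and Williams~\cite{CLOW26} proposed a more economical theory, $\APX$. It has a symbol for the approximate acceptance probability of a circuit, and four axioms saying that the estimates are locally consistent. This suffices for Yao's lemma, the Schwartz--Zippel lemma, linearity testing, and average-case lower bounds for parity.

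A standard measure of a theory is the set of $\mathsf{NP}$ search problems that it proves total, that is, its $\forall\Sigma^b_1$ consequences. The following two questions are the subject of recent work by Korten, Li, Oliveira, and Ren~\cite{KLOR26}.

\begin{problem}[\cite{CLOW26,KLOR26}]\label{prob:which}
Which search problems are provably total in $\APX$?
\end{problem}

\begin{problem}[\cite{KLOR26}]\label{prob:more}
Does $\APX$ prove more $\forall\Sigma^b_1$ sentences than $\PV$?
\end{problem}

For Problem~\ref{prob:which}, Chen et al.\ reduced every such problem to a problem called $\mathsf{Refuter}(\mathsf{Yao})$. Korten et al.\ showed that this bound is too generous: $\mathsf{Refuter}(\mathsf{Yao})$ is equivalent to $\mathsf{LossyCode}$, whose totality is unprovable in relativized $\APX$. They also gave a complete problem, $\Loc(\APX)$. It asks for answers to an adaptive sequence of counting queries that violate none of the axioms.

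For Problem~\ref{prob:more}, they ruled out the usual candidates. On a large class of first-order combinatorial principles, which includes the weak pigeonhole principles, relativized $\APX$ and $\PV$ prove the same statements.

\subsection{Our Results}

\subsubsection{$\UN$ and Correlated Equilibrium Are Complete for $\APX$}

Write $A\red B$ if there is a polynomial-time many-one reduction from $A$ to $B$ whose correctness is provable in $\PV$. We use the name of a search problem also for the sentence asserting its totality.

\begin{theorem}[Theorem~\ref{thm:main}]\label{intro:main}
Fix a rational $0<\epsilon<1/2$, and let $X$ be $\UN_\epsilon$ or $\CE_\epsilon$. For every $\mathsf{NP}$ search problem $A$,
\[
\APX\vdash A\iff A\red X\iff \PV+X\vdash A.
\]
The same holds relative to an oracle.
\end{theorem}

This answers Problem~\ref{prob:which} with two problems that were defined for unrelated reasons and make no mention of a counting oracle. The threshold $1/2$ is sharp, since both problems are trivial for $\epsilon>1/2$. The theorem also holds when $\epsilon$ is inverse polynomial, so the accuracy has no effect on the complexity of either problem.

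\subsubsection{$\APX$ Proves a Principle That $\mathsf{T}^1_2$ Cannot}

Suppose that each of $n$ players wears a black or white hat, sees all the other hats, and guesses the colour of their own. Let the oracle $\alpha$ describe their strategies. The principle $\Hats(\alpha)$ says that for some placement of the hats, at most $n/2$ players are right.

\begin{theorem}[Theorem~\ref{thm:sep}]\label{intro:sep}
$\APX(\alpha)\vdash\Hats(\alpha)$, but $\mathsf{T}^1_2(\alpha)\nvdash\Hats(\alpha)$.
\end{theorem}

Since $\mathsf{T}^1_2$ extends $\PV$, this answers Problem~\ref{prob:more} positively in the relativized setting. We know of no earlier separation of these theories by a $\forall\Sigma^b_1$ sentence. One cannot replace $\mathsf{T}^1_2$ by $\mathsf{T}^2_2$, because $\APC$ simulates $\APX$~\cite{CLOW26} and is contained in $\mathsf{T}^2_2$~\cite{MPW02}.

We do not resolve the unrelativized Problem~\ref{prob:more}. We do reduce it to a single sentence, and show that a negative answer would settle an open problem about catalytic logspace ($\mathsf{CL}$).

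\begin{corollary}[Corollary~\ref{cor:cl}]
$\APX$ is $\forall\Sigma^b_1$-conservative over $\PV$ if and only if $\PV\vdash\UN_{0.49}$. If this holds, then $\mathsf{CL}\subseteq\mathsf{P}$.
\end{corollary}

\subsection{Comparison with Past Work}

Three earlier works are closest to ours.
\begin{itemize}
\item Agarwala and Dorfman~\cite{AD26} define $\UN$ and the auxiliary problem $\WE$. They reduce $\WE$ to $\UN$ with inverse-polynomial $\epsilon$. We take from them both problems, the use of walks to create excess, and the idea of a predictor that guesses the head of an edge. Their walks trace an in-place decompressor. A proof in $\APX$ supplies no such decompressor, so our walks come from a different source.
\item Korten et al.~\cite{KLOR26} prove the completeness of $\Loc(\APX)$ using a framework of Thapen. Lemma~\ref{lem:herbrand} is their reduction, which we include with its short proof. Our main new step is the reduction from this adaptive problem to a non-adaptive one. Table~\ref{tab} shows where it fits.
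\item Hart and Nisan~\cite{HN18} relate correlated equilibria to orientations of the hypercube, and prove that finding an approximate equilibrium deterministically takes exponentially many queries. Their bound, or the one in~\cite{AD26}, can replace Section~\ref{sec:lower} if one only wants a separation from $\PV(\alpha)$. For $\mathsf{T}^1_2(\alpha)$ we need a bound against local search.
\end{itemize}

\begin{table}[t]
\centering
\begin{tabular}{ll}
\toprule
How the next-bit tests are chosen & Complexity of passing them\\
\midrule
In advance & Polynomial time~\cite{LPT24}\\
Adaptively, from earlier estimates ($\Loc$) & Equivalent to $\UN$ (this work)\\
After seeing the whole sample & Equivalent to $\mathsf{LossyCode}$~\cite{KLOR26}\\
\bottomrule
\end{tabular}
\caption{Three levels of adaptivity, stated informally.}\label{tab}
\end{table}

\subsection{Future Directions and Open Problems}

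Mishra and Tsintsilidas~\cite{MT26} ask whether $\APX$ proves the Moser--Tardos theorem. By Theorem~\ref{thm:main}, the existence of a good assignment is provable exactly when the following question has a positive answer.

\begin{problem}
Does the search problem of the Lov\'asz Local Lemma reduce to $\WE$, provably in $\PV$?
\end{problem}

Our characterization covers only $\forall\Sigma^b_1$ sentences.

\begin{problem}
Is $\APX$ conservative over $\PV+\UN$ for $\forall\Sigma^b_2$ sentences?
\end{problem}

\subsection{Proof Overview}

We prove that
\[
\Loc\red\WE\red\UN_\epsilon\red\CE_\epsilon,
\]
and that $\APX$ proves the last of these total.

\paragraph{From Counting Queries to Walks.} We answer each counting query by averaging over a fixed list of samples. If the answers violate an axiom, then some circuit is correlated with one bit of the samples. That circuit was chosen using earlier answers, so it depends on the very bit we want to predict.

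We remove this dependence by rounding the answers with offsets. For most offsets, flipping one sample bit changes no answer, so the same circuit is found at both ends of the corresponding hypercube edge. The violation then gives positive excess. The remaining offsets are rare, and a second family of walks gives positive excess to every vertex that uses one.

That stability protects against adaptive queries is the central idea of adaptive data analysis~\cite{DFH15,BNS16}. Rounding with random offsets goes back to Saks and Zhou~\cite{SZ99}. Here both probabilistic arguments are replaced by one inequality that holds at every non-solution.

\paragraph{From Small Excess to Large Advantage.} A non-solution may have excess only $1$. We take many copies of the graph and follow one edge label in each, with pairwise independent labels as in~\cite{CG89}. If no copy holds a solution, almost every such move reveals its direction.

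\paragraph{The Converse and the Lower Bound.} $\APX$ solves $\WE$ by the method of conditional expectations, and this drives the regret-matching procedure of Hart and Mas-Colell~\cite{HM00}. The lower bound is an expansion argument on the hypercube in the style of resolution width bounds~\cite{BW01,AD08}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} defines the theories and problems. Sections~\ref{sec:local} and~\ref{sec:amp} give the reductions. Section~\ref{sec:apx} proves Theorem~\ref{intro:main}, and Section~\ref{sec:lower} proves Theorem~\ref{intro:sep}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For a string $z$, we write $z^{\oplus i}$ for $z$ with bit $i$ flipped, $z_{-i}$ for $z$ with bit $i$ deleted, and $z_{\le i}$ for its first $i$ bits. The indicator of a statement $E$ is $[E]$. Logarithms are in base $2$. For a circuit $C$ with at least one input, $\Fix_b(C)$ is $C$ with its last input fixed to $b$.

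\subsection{Theories}

$\PV$ is a universal theory with a symbol for each polynomial-time algorithm. It proves induction for quantifier-free formulas. An $\mathsf{NP}$ search problem is given by a quantifier-free formula $\varphi(x,y)$ that includes a polynomial bound on $|y|$. Its totality is the $\forall\Sigma^b_1$ sentence $\forall x\,\exists y\,\varphi(x,y)$. The notation $A\red B$ means that for some function symbols $f$ and $g$, $\PV$ proves that $g(x,y)$ solves the $A$-instance $x$ whenever $y$ solves the $B$-instance $f(x)$.

Let $\PV(\cP)$ be $\PV$ relativized to a function symbol $\cP(C,\Delta)$ whose output length is bounded by a fixed term. We write $\cP_D(C)$ for $\cP(C,\Delta)$, where $D=|\Delta|\ge1$. All we use about the length bound is that it admits the multiples of $1/D$ in $[0,1]$.

\begin{definition}[\cite{CLOW26}]
$\APX$ extends $\PV(\cP)$ by the following universal axioms, in which $1/\beta$ is any unary number.
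\begin{enumerate}
\item[(A1)] $\cP_D(C)$ is a rational number in $[0,1]$.
\item[(A2)] If $C$ reads none of its inputs, then $\cP_D(C)$ is its output.
\item[(A3)] $|\cP_D(C)-\cP_{D'}(C)|\le 1/D+1/D'+\beta$.
\item[(A4)] If $C$ has an input, then $\bigl|\cP_D(C)-\tfrac12\bigl(\cP_D(\Fix_0(C))+\cP_D(\Fix_1(C))\bigr)\bigr|\le 2/D+\beta$.
\end{enumerate}
\end{definition}

In the relativized theories, both algorithms and circuits may query a fresh predicate $\alpha$.

\paragraph{Formalization.} The proofs in Sections~\ref{sec:local}--\ref{sec:apx} manipulate explicit lists of polynomial length. Every probability in them is a sum over a sample space of polynomial size, and every induction has a polynomial-time hypothesis. They are therefore proofs in $\PV$, or in $\APX$ where the axioms are used. They access circuits only by evaluating, restricting, and composing them, so they relativize.

\subsection{Search Problems}

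In the next two definitions, $\epsilon=a/r\in(0,1/2)$ is part of the input, with $r$ in unary. A subscript $\epsilon$ means that it is fixed instead.

\begin{definition}[$\UN$~\cite{AD26}]
\textbf{Input:} $\epsilon$, circuits $P_1,\dots,P_m:\bits^{n-1}\to\bits$, and indices $i_1,\dots,i_m\in[n]$. The predictor $P_j$ \emph{succeeds} on $z\in\bits^n$ if $P_j(z_{-i_j})=z_{i_j}$.

\textbf{Output:} A non-empty multiset of at most $4nmr^2$ strings, such that each predictor succeeds on less than a $1/2+\epsilon$ fraction of them.
\end{definition}

We add the size bound only to obtain an $\mathsf{NP}$ search problem. The reduction to $\UN$ in Section~\ref{sec:amp} works for solutions of any size.

\begin{definition}[$\CE$]
\textbf{Input:} $\epsilon$, a unary number $B$, and circuits for payoffs $u_1,\dots,u_n:\bits^n\to\{0,1/B,\dots,1\}$. The \emph{regret} of player $i$ for action $b$ is
\[
\rho_{i,b}(z)=[z_i=b]\cdot\bigl(u_i(z^{\oplus i})-u_i(z)\bigr).
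\]
\textbf{Output:} A non-empty multiset of at most $4nr^2$ strings on which every $\rho_{i,b}$ has average less than $\epsilon$.
\end{definition}

For $\epsilon>1/2$, the pair $\{0^n,1^n\}$ would solve both problems.

\begin{definition}[$\WE$~\cite{AD26}]
\textbf{Input:} Circuits $T_1,\dots,T_M:\bits^N\to\bits$ and indices $i_1,\dots,i_M\in[N]$. Put $e_j(z)=T_j(z)-T_j(z^{\oplus i_j})$.

\textbf{Output:} A string $z$ whose \emph{excess} $\sum_j e_j(z)$ is at most $0$.
\end{definition}

Think of $T_j(z)=1$ as an edge with label $j$ from $z^{\oplus i_j}$ to $z$. The excess is then the in-degree minus the out-degree. This is the problem of~\cite{AD26}, with each edge described at its head.

The last problem is $\Loc(\APX)$ from~\cite{KLOR26}, with answers restricted to multiples of $1/D$ and with $\beta=0$.

\begin{definition}[$\Loc$]
\textbf{Input:} A unary number $s$ and an \emph{inspector}. This is a circuit that maps the answers of rounds $1,\dots,t-1$ to a query $(C_t,D_t)$, for $t\in[s]$. Here $1\le D_t\le s$, and the circuit $C_t$ has at most $s$ inputs and description length at most $s$. Ill-formed queries are replaced by a fixed dummy query.

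\textbf{Output:} Answers $a_t\in\{0,1/D_t,\dots,1\}$ for all $t\in[s]$, such that equal queries have equal answers. Reading $a_t$ as $\cP_{D_t}(C_t)$, every instance of (A2)--(A4) whose queries all occur must hold with $\beta=0$.
\end{definition}

\section{$\Loc$ Reduces to $\WE$}\label{sec:local}

We first show that the edges of a $\WE$ instance may be replaced by weighted walks. We then construct the walks for a given inspector.

\subsection{$\Sh$ Reduces to $\WE$}

\begin{definition}[$\Sh$]
\textbf{Input:} A unary number $B$ and a list of pairs $(g_j,u_j)$, where $g_j:\bits^N\to\{0,\dots,B\}$ is a circuit and $u_j\in\bits^N$ is a \emph{mask}.

\textbf{Output:} A string $z$ with $\sum_j\bigl(g_j(z)-g_j(z\oplus u_j)\bigr)\le0$.
\end{definition}

For each $j$ and $z$, we draw $g_j(z)$ copies of a walk from $z\oplus u_j$ to $z$. As in~\cite{AD26}, only the ends of a walk contribute to the excess.

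\begin{lemma}\label{lem:shift}
$\Sh\red\WE$.
\end{lemma}
\begin{proof}
Let $u_j^{<i}$ be $u_j$ with all coordinates from $i$ onwards set to $0$. Create a label $(j,h,i)$ for each $j$, each $h\in[B]$, and each $i$ at which $u_j$ has a $1$. Give it the index $i$ and the circuit
\[
T_{j,h,i}(z)=[\,g_j(z\oplus u_j^{<i})\ge h\,].
\]
Summing over $h$ gives $\sum_h e_{j,h,i}(z)=g_j(z\oplus u_j^{<i})-g_j(z\oplus u_j^{<i+1})$. The sum over $i$ telescopes to $g_j(z)-g_j(z\oplus u_j)$. Hence the two instances have the same solutions.
\end{proof}

\subsection{$\Loc$ Reduces to $\Sh$}

Fix an inspector with parameter $s$. Let $L=2^\ell$ be the least power of two with $L\ge4s^3$, and put
\[
K=8sL,\qquad W=18s^2.
\]
A vertex $z$ consists of \emph{samples} $x^1,\dots,x^K\in\bits^s$ and \emph{offsets} $\theta_1,\dots,\theta_s\in\{0,\dots,L-1\}$. Each offset is written with $\ell$ bits.

\begin{definition}[Transcript of a Vertex]
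For a circuit $C$ with $j\le s$ inputs and an integer $c$, let
\[
\cnt(C)=\sum_{k=1}^K C(x^k_{\le j}),\qquad \rd_D(c)=\frac1D\Bigl\lfloor\frac{Dc}{K}+\frac12\Bigr\rfloor.
\]
The \emph{transcript} of $z$ is obtained by running the inspector. A repeated query receives its earlier answer. A new query in round $t$ receives $a_t=\rd_{D_t}(\cnt(C_t)+\theta_t)$.

Round $t$ is \emph{fragile} if $\rd_{D_t}(c-1)\ne\rd_{D_t}(c+1)$ for $c=\cnt(C_t)+\theta_t$. Let $F_t(z)$ be the indicator of this event.
\end{definition}

The next lemma says that only (A4) can fail.

\begin{lemma}\label{lem:accurate}
In the transcript of any vertex, every answer lies in $\{0,1/D_t,\dots,1\}$ and satisfies
\begin{equation}\label{eq:err}
\Bigl|a_t-\frac{\cnt(C_t)}K\Bigr|\le\frac5{8D_t}.
\end{equation}
All instances of (A2) and (A3) hold.
\end{lemma}
\begin{proof}
For every offset $\theta$ and every $D\le s$ we have $0\le D\theta/K<1/8$. Thus $\rd_D(\theta)=0$ and $\rd_D(K+\theta)=1$. Since $\rd_D$ is monotone, all answers lie in $[0,1]$. A circuit that reads no input has count $0$ or $K$, which gives (A2). Rounding contributes an error of at most $1/(2D)$ and the offset at most $1/(8D)$. This proves~\eqref{eq:err}, and (A3) follows.
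\end{proof}

\begin{lemma}\label{lem:stable}
The following hold for every vertex $z$.
\begin{enumerate}
\item If no round is fragile, then flipping one bit of one sample does not change the transcript.
\item For each $t$, if the samples and the other offsets are kept fixed, then at most two values of $\theta_t$ make round $t$ fragile.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, use induction on the round. If the earlier answers agree, then the next query is the same. Its count changes by at most $1$. The round is not fragile and $\rd_{D_t}$ is monotone, so the answer is the same.

For the second part, note that $(C_t,D_t)$ does not depend on $\theta_t$. As $c$ runs from $\cnt(C_t)-1$ to $\cnt(C_t)+L$, the quantity $D_tc/K$ grows by at most $(L+1)/(8L)<1$. Hence $\rd_{D_t}$ jumps at most once in this range. One jump makes at most two values of $\theta_t$ fragile.
\end{proof}

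We now define the walks. Suppose that the transcript of $z$ violates (A4), and take the first violated instance in some fixed order. Let $C$ be its circuit. Put $C^*=C$ if the answer for $C$ exceeds the average of the answers for its two restrictions, and $C^*=\neg C$ otherwise. The circuit $C^*$ is determined by the transcript.

\begin{definition}[The $\Sh$ Instance of an Inspector]
For $k\in[K]$ and $j\in[s]$, let $G_{k,j}(z)=C^*(x^k_{\le j})$ if the transcript of $z$ violates (A4) and $C^*$ has exactly $j$ inputs. Otherwise let $G_{k,j}(z)=0$. The instance has two kinds of pairs.
\begin{enumerate}
\item \emph{Sample pairs:} for each $k$ and $j$, the function $G_{k,j}$ with the mask that flips bit $j$ of $x^k$.
\item \emph{Offset pairs:} for each $t\in[s]$ and $v\in\bits^\ell$, the function $W\cdot F_t$ with the mask that replaces $\theta_t$ by $\theta_t\oplus v$.
\end{enumerate}
\end{definition}

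Let $E_{\rm sam}(z)$ and $E_{\rm off}(z)$ be the sums of $g(z)-g(z\oplus u)$ over the two kinds of pairs.

\begin{lemma}\label{lem:excess}
If the transcript of $z$ violates (A4), then $E_{\rm sam}(z)+E_{\rm off}(z)>0$.
\end{lemma}
\begin{proof}
The second part of Lemma~\ref{lem:stable} gives
\begin{equation}\label{eq:off}
E_{\rm off}(z)\ge W\Bigl(L\sum_{t}F_t(z)-2s\Bigr).
\end{equation}

Suppose first that some round is fragile. Since $L\ge4s$, we get $E_{\rm off}(z)\ge WL/2=9s^2L$. There are $sK$ sample pairs, so $E_{\rm sam}(z)\ge-sK=-8s^2L$. The total is positive.

Suppose now that no round is fragile. Let the first violated instance have circuit $C$, with $j$ inputs, and precision $D$. By the first part of Lemma~\ref{lem:stable}, flipping a sample bit leaves $C^*$ unchanged. Therefore
\begin{align*}
E_{\rm sam}(z)&=\sum_{k}\Bigl(C^*(x^k_{\le j})-C^*\bigl((x^k_{\le j})^{\oplus j}\bigr)\Bigr)\\
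&=\pm2\Bigl(\cnt(C)-\tfrac12\bigl(\cnt(\Fix_0(C))+\cnt(\Fix_1(C))\bigr)\Bigr),
\end{align*}
where the sign is positive exactly when $C^*=C$. The answers miss (A4) by more than $2/D$ in the direction of this sign. By~\eqref{eq:err},
\[
E_{\rm sam}(z)>2K\Bigl(\frac2D-\frac5{4D}\Bigr)\ge\frac{3K}{2s}=12L.
\]
By~\eqref{eq:off}, $E_{\rm off}(z)\ge-2sW=-36s^3\ge-9L$. The total is again positive.
\end{proof}

\begin{theorem}\label{thm:local}
$\Loc\red\WE$.
\end{theorem}
\begin{proof}
The $\Sh$ instance has $sK+sL$ pairs, with values bounded by $W$. Each function is computed by running the inspector once, so the instance can be built in polynomial time. By Lemmas~\ref{lem:accurate} and~\ref{lem:excess}, the transcript of any solution solves $\Loc$. Apply Lemma~\ref{lem:shift}.
\end{proof}

\section{$\WE$ Reduces to $\UN$ and $\CE$}\label{sec:amp}

\subsection{$\WE$ Reduces to $\UN_\epsilon$}

Fix $\epsilon=a/r\in(0,1/2)$ and a $\WE$ instance. By adding circuits that always output $0$, we may assume that $M=2^\kappa$ with $\kappa\ge1$. We identify the labels with $\mathbb F_2^\kappa$.

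Let $t=2^b$ be the least power of two with $t\ge2rM^2$. We use one copy of the graph for each $c\in\mathbb F_2^b$. Let $H$ be the set of maps $h(c)=Ac+w$, where $A$ is a $\kappa\times b$ Toeplitz matrix and $w\in\mathbb F_2^\kappa$. Then $|H|=2^{2\kappa+b-1}$ is polynomial. For $c\ne c'$, the linear map $A\mapsto A(c+c')$ is onto. Thus, for a uniform $h\in H$, the labels $h(c)$ are uniform and pairwise independent.

For a tuple $Z=(z^c)_c$ of $N$-bit strings, put
\[
E_h(Z)=\sum_c e_{h(c)}(z^c).
\]
Let $U_h$ be the mask that flips bit $i_{h(c)}$ of $z^c$, for all $c$ at once. Since $e_j(z^{\oplus i_j})=-e_j(z)$, we have $E_h(Z\oplus U_h)=-E_h(Z)$.

\begin{lemma}\label{lem:cheb}
If no $z^c$ solves the $\WE$ instance, then $\Pr_h[E_h(Z)>0]\ge1/2+\epsilon$.
\end{lemma}
\begin{proof}
Every $z^c$ has excess at least $1$, so $E_h(Z)$ has mean at least $t/M$. Its terms are pairwise independent and lie in $[-1,1]$, so its variance is at most $t$. By Chebyshev's inequality,
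\[
\Pr_h[E_h(Z)\le0]\le\frac{M^2}t\le\frac1{2r}\le\frac12-\epsilon.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:amp}
$\WE\red\UN_\epsilon$ for every rational $0<\epsilon<1/2$.
\end{theorem}
\begin{proof}
The predictors act on strings $y\in\bits^H$. Let $Z(y)$ be the XOR of the masks $U_h$ with $y_h=1$. Flipping $y_h$ negates $E_h(Z(y))$.

There is one predictor $P_h$ at each index $h$. It fills in the missing bit with $1$, and guesses $1$ exactly when the resulting value of $E_h$ is positive. Thus $P_h$ succeeds on $y$ whenever $E_h(Z(y))>0$.

Let $S$ solve this instance. By averaging, there is a $y\in S$ on which less than a $1/2+\epsilon$ fraction of the predictors succeed. By Lemma~\ref{lem:cheb}, some component of $Z(y)$ solves $\WE$. We find it by testing all components for all $y\in S$.
\end{proof}

\subsection{$\UN$ Reduces to $\CE$}

We pay a player when a predictor fails, as in~\cite{HN18}. Several predictors may share an index, so we split each bit among several players.

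\begin{lemma}\label{lem:game}
$\UN\red\CE$, by a reduction that preserves $\epsilon$.
\end{lemma}
\begin{proof}
There is a player $(i,j)$ for each $i\in[n]$ and $j\in[m]$. An action profile $y$ defines the string $z$ with $z_i=\bigoplus_jy_{i,j}$. Player $(i_j,j)$ receives $1$ if $P_j$ fails on $z$, and $0$ otherwise. All other players receive $0$.

Changing the action of player $(i_j,j)$ flips $z_{i_j}$, which exchanges success and failure of $P_j$. Hence the two regrets of this player sum to $1$ when $P_j$ succeeds, and to $-1$ otherwise. On a solution of $\CE$ this sum has average less than $2\epsilon$. So $P_j$ succeeds on less than a $1/2+\epsilon$ fraction of the corresponding strings $z$. There are at most $4nmr^2$ such strings.
\end{proof}

\section{$\UN$ and $\CE$ Are Complete for $\APX$}\label{sec:apx}

\subsection{$\APX$ Proves $\CE$}

We need to solve $\WE$ many times in sequence. We therefore show that a single function symbol does so.

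\begin{lemma}\label{lem:solve}
There is a function symbol of $\PV(\cP)$ that solves $\WE$, provably in $\APX$. The same holds for $\Sh$.
\end{lemma}
\begin{proof}
Put $D=13MN$, $\eta=3/D$, and $p=\cP_D$. For a circuit $C$ on $N$ inputs and a string $w$ with $|w|\le N$, let $C[w]$ be $C$ with its last $|w|$ inputs fixed to $w$ by repeated use of $\Fix$. By (A4) with $\beta=1/D$, and by (A2),
\[
\Bigl|p(C[w])-\frac{p(C[0w])+p(C[1w])}2\Bigr|\le\eta\quad(|w|<N),\qquad p(C[z])=C(z)\quad(|z|=N).
\]

We use the following greedy step twice. Suppose that a $\PV(\cP)$ function $\Phi$ satisfies $|\Phi(w)-\frac12(\Phi(0w)+\Phi(1w))|\le\gamma$ whenever $|w|<N$. Start from the empty string $\emptyset$ and repeatedly prepend the bit that gives the smaller value. By induction, the resulting $z\in\bits^N$ has $\Phi(z)\le\Phi(\emptyset)+N\gamma$.

Let $T'_j$ be a circuit for $z\mapsto T_j(z^{\oplus i_j})$. Given $w$, let $w'$ be $w$ with the bit for input $i_j$ flipped, if $w$ contains that bit. Apply the greedy step to
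\[
\Phi_j(w)=p(T'_j[w'])-p(T_j[w]),
\]
with $\gamma=2\eta$. This function is $0$ on all strings of length $N$. Hence $p(T_j)-p(T'_j)\le2N\eta$.

Now apply the greedy step to
\[
\Phi(w)=\sum_j\bigl(p(T_j[w])-p(T'_j[w])\bigr),
\]
with $\gamma=2M\eta$. The resulting $z$ has excess $\Phi(z)\le2MN\eta+2MN\eta<1$. The excess is an integer, so $z$ is a solution. The claim for $\Sh$ follows from Lemma~\ref{lem:shift}.
\end{proof}

The next proof is regret matching~\cite{HM00}, using the product distribution of Hart and Schmeidler~\cite{HS89}. A call to $\Sh$ takes the place of drawing from that distribution.

\begin{theorem}\label{thm:ce}
$\APX\vdash\CE$.
\end{theorem}
\begin{proof}
Put $k=4nr^2$, and let $L=2^\ell$ be the least power of two with $L\ge2nk$. We choose $k$ strings in order. At each stage, let $\lambda_{i,b}$ be the positive part of the sum of $\rho_{i,b}$ over the strings chosen so far. It is a multiple of $1/B$ and is at most $k$. We claim that we can compute a string $z$ with
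\begin{equation}\label{eq:regret}
\sum_{i,b}\lambda_{i,b}\,\rho_{i,b}(z)\le1.
\end{equation}

Let $\Lambda_i=\lambda_{i,0}+\lambda_{i,1}$. Let $h_i=\lfloor L\lambda_{i,1}/\Lambda_i\rfloor$, or $h_i=0$ if $\Lambda_i=0$. A tuple $y$ of $n$ integers, of $\ell$ bits each, defines the profile $z(y)$ with $z(y)_i=[y_i\ge h_i]$. For each $i$ and each $v\in\bits^\ell$, take the integer-valued function $B^2\Lambda_i\bigl(1-u_i(z(y))\bigr)$, with the mask that replaces $y_i$ by $y_i\oplus v$.

Solve this $\Sh$ instance by Lemma~\ref{lem:solve}, and let $z=z(y)$ for the solution $y$. Let $o_i$ be the number of values of $y_i$ that give the action opposite to $z_i$. Then
\[
\sum_i\Lambda_i\,\frac{o_i}L\,\bigl(u_i(z^{\oplus i})-u_i(z)\bigr)\le0.
\]
We have $o_i=h_i$ if $z_i=1$, and $o_i=L-h_i$ otherwise. In both cases $|\Lambda_io_i/L-\lambda_{i,z_i}|\le\Lambda_i/L\le1/n$. This proves~\eqref{eq:regret}.

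Append $z$ to the list. The new value of $\lambda_{i,b}^2$ is at most $(\lambda_{i,b}+\rho_{i,b}(z))^2$. At most $n$ of the regrets at $z$ are non-zero, so~\eqref{eq:regret} shows that $\sum_{i,b}\lambda_{i,b}^2$ grows by at most $2+n\le3n$.

All instances above have polynomial size, so the whole procedure is a $\PV(\cP)$ function. By induction, at the end $\lambda_{i,b}^2\le3nk<(k/r)^2$. Every average regret is therefore less than $1/r\le\epsilon$.
\end{proof}

\subsection{Provably Total Problems Reduce to $\UN$}

\begin{lemma}[Adapted from~\cite{KLOR26}]\label{lem:herbrand}
If $\APX\vdash A$ for an $\mathsf{NP}$ search problem $A$, then $A\red\Loc$.
\end{lemma}
\begin{proof}
Let $A$ be given by $\varphi(x,y)$, which does not mention $\cP$. By Herbrand's theorem, there are terms $t_1(x),\dots,t_c(x)$ and a finite conjunction $\Gamma(x)$ of term instances of (A1)--(A4) such that
\[
\PV(\cP)\vdash\Gamma(x)\to\bigvee_i\varphi(x,t_i(x)).
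\]
Every term is computed by a clocked polynomial-time algorithm with oracle $\cP$. Given $x$, let the inspector evaluate in turn the terms $t_i$ and all terms in $\Gamma$. It forwards each well-formed oracle call $(C,\Delta)$ as the query $(C,|\Delta|)$, and answers any other call with $0$. Choose a polynomial $s$ that bounds the number and size of its queries, and pad with dummy queries.

Let $\tau$ be a solution of this $\Loc$ instance. Define $\cP^\tau(C,\Delta)$ to be the answer to $(C,|\Delta|)$ in $\tau$, or $0$ if there is none. This is a polynomial-time function with parameter $\tau$, and it obeys the length bound. Substituting it for $\cP$ turns the proof above into a $\PV$ proof.

By induction on the rounds, each term takes the value computed by the inspector. Every well-formed query in $\Gamma(x)$ is thus answered in $\tau$, and so $\Gamma(x)$ holds. Hence one of the values $t_i(x)$ is a solution, and we find it by evaluating $\varphi$.
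\end{proof}

\begin{theorem}\label{thm:main}
Fix a rational $0<\epsilon<1/2$. Let $X$ be any of $\Loc$, $\WE$, $\UN_\epsilon$, $\CE_\epsilon$, $\UN$, and $\CE$. For every $\mathsf{NP}$ search problem $A$, the following are equivalent:
\[
(1)\ \APX\vdash A,\qquad(2)\ A\red X,\qquad(3)\ \PV+X\vdash A.
\]
The same holds relative to an oracle $\alpha$.
\end{theorem}
\begin{proof}
Theorems~\ref{thm:local} and~\ref{thm:amp} and Lemma~\ref{lem:game} give $\Loc\red X\red\CE$ for each choice of $X$. By Lemma~\ref{lem:herbrand}, (1) implies (2). Clearly (2) implies (3). Theorem~\ref{thm:ce} gives $\APX\vdash X$, so (3) implies (1).
\end{proof}

\begin{corollary}\label{cor:cl}
$\APX$ is $\forall\Sigma^b_1$-conservative over $\PV$ if and only if $\PV\vdash\UN_{0.49}$. If this holds, then $\mathsf{CL}\subseteq\mathsf{P}$.
\end{corollary}
\begin{proof}
The equivalence follows from Theorem~\ref{thm:main}. If conservativity holds, then $\PV\vdash\UN$. By Herbrand's theorem, $\UN$ then has a deterministic polynomial-time algorithm. Agarwala and Dorfman~\cite{AD26} prove that such an algorithm implies $\mathsf{CL}\subseteq\mathsf{P}$.
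\end{proof}

\section{Lower Bound for $\Hats$}\label{sec:lower}

The principle $\Hats(\alpha)$ states that for every unary $n$ there is a $z\in\bits^n$ with
\[
\bigl|\{i\in[n]:\alpha(n,i,z_{-i})=z_i\}\bigr|\le n/2.
\]
The bit $\alpha(n,i,z_{-i})$ orients the hypercube edge $\{z,z^{\oplus i}\}$ towards the endpoint at which the guess is correct. Call a vertex \emph{won} if its in-degree exceeds $n/2$. The principle says that no orientation wins every vertex.

We first construct a family of partial orientations from which an adversary can keep answering queries. We then use it against local search.

\subsection{Robust Partial Orientations}

Let $\sigma$ be a partial orientation, and let $|\sigma|$ be the number of edges it orients. Define $\mu(\sigma)$ to be the least size of a set $U$ of vertices such that no total orientation extending $\sigma$ wins all of $U$. Note that $1\le\mu(\sigma)\le2^n$. Put $R=2^{n/2-1}$, and call $\sigma$ \emph{robust} if $\mu(\sigma)>R$.

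We use the edge-isoperimetric inequality~\cite{Har76}: every non-empty $U\subseteq\bits^n$ has at least $|U|(n-\log|U|)$ edges to its complement.

\begin{lemma}\label{lem:gap}
If $\sigma$ is not robust, then $\mu(\sigma)\le|\sigma|$.
\end{lemma}
\begin{proof}
Let $U$ attain $\mu(\sigma)$. Call an edge \emph{free} if it joins $U$ to its complement and is not oriented by $\sigma$.

Suppose that some $v\in U$ meets more than $n/2$ free edges. By minimality, some extension of $\sigma$ wins all of $U\setminus\{v\}$. Redirect the free edges at $v$ towards $v$. This wins $v$ and affects no other vertex of $U$, a contradiction.

Hence there are at most $|U|n/2$ free edges. The isoperimetric inequality gives $|\sigma|\ge|U|(n/2-\log|U|)$. This is at least $|U|$, because $|U|\le R$.
\end{proof}

\begin{lemma}\label{lem:robust}
The following hold.
\begin{enumerate}
\item The empty orientation is robust, and every restriction of a robust orientation is robust.
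\item If $\sigma$ is robust and $|\sigma|+1\le R/2$, then any further edge can be oriented so that the result is robust.
\end{enumerate}
\end{lemma}
\begin{proof}
The empty orientation is robust by Lemma~\ref{lem:gap}, since $\mu\ge1$. Forgetting edges cannot decrease $\mu$.

For the second part, let $\sigma_0$ and $\sigma_1$ be the two ways of orienting the new edge. Taking the union of two witnessing sets shows that $\mu(\sigma)\le\mu(\sigma_0)+\mu(\sigma_1)$. If neither were robust, Lemma~\ref{lem:gap} would give $\mu(\sigma)\le2(|\sigma|+1)\le R$.
\end{proof}

\subsection{A Lower Bound for $\mathsf{T}^1_2(\alpha)$ via Robust Orientations}

We use the witnessing theorem for $\mathsf{T}^1_2$ by polynomial local search, in the following standard form.

\begin{theorem}[Buss and Kraj\'i\v{c}ek~\cite{BK94}]\label{thm:pls}
Suppose that $\mathsf{T}^1_2(\alpha)$ proves the totality of an $\mathsf{NP}^\alpha$ search problem. Then there are polynomial-time oracle algorithms $\mathrm{cost}$, $\mathrm{next}$, and $\mathrm{out}$ with the following property. Each takes an instance $x$ and a string $v$ of a fixed length polynomial in $|x|$. The value $\mathrm{cost}(v)$ is a natural number, and $\mathrm{next}(v)$ is a string of the same length as $v$. For every $\alpha$, if $\mathrm{cost}(\mathrm{next}(v))\ge\mathrm{cost}(v)$, then $\mathrm{out}(v)$ is a solution for $x$.
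\end{theorem}

\begin{theorem}\label{thm:sep}
$\APX(\alpha)\vdash\Hats(\alpha)$ and $\mathsf{T}^1_2(\alpha)\nvdash\Hats(\alpha)$.
\end{theorem}
\begin{proof}
For the first claim, apply Lemma~\ref{lem:solve} to the circuits $T_i(z)=[\alpha(n,i,z_{-i})=z_i]$, where $T_i$ has index $i$. The excess of $z$ is twice the number of correct guesses minus $n$.

For the second claim, suppose otherwise, and take the algorithms from Theorem~\ref{thm:pls}. We may assume that $\mathrm{out}$ always returns an $n$-bit string. Let the polynomial $q=q(n)$ bound the number of queries each algorithm makes. Fix $n$ with $4q+n+1\le R/2$, and set to $0$ all bits of $\alpha$ that do not describe the $n$-dimensional hypercube.

Consider the pairs $(v,\sigma)$ in which $\sigma$ is robust, $|\sigma|\le q$, and $\sigma$ answers every query made by $\mathrm{cost}(v)$. Such pairs exist by Lemma~\ref{lem:robust}. Choose one of least cost.

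Using Lemma~\ref{lem:robust}, extend $\sigma$ to a robust $\sigma'$ that also answers the queries of $\mathrm{next}(v)$, $\mathrm{cost}(\mathrm{next}(v))$, and $\mathrm{out}(v)$, and that orients all $n$ edges at $z=\mathrm{out}(v)$. This uses at most $4q+n$ edges.

The part of $\sigma'$ read by $\mathrm{cost}(\mathrm{next}(v))$ is robust and has size at most $q$. By the choice of $(v,\sigma)$, we have $\mathrm{cost}(\mathrm{next}(v))\ge\mathrm{cost}(v)$. So $z$ is a solution under every total extension of $\sigma'$, which means that no such extension wins $z$. Thus $\mu(\sigma')=1$, contradicting robustness.
\end{proof}

\section{Artificial Intelligence Disclosure}

This paper, including its proofs, was written by an AI model. It has not been checked by a human referee or by a proof assistant.

\end{document}
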